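# A short proof that the barycentric and Berkovich limits of rational maps agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A degenerating sequence of rational maps has two limits on an $\mathbb R$-tree, one built from barycentric extensions and one from the Berkovich space of the complexified Robinson field. Luo proved that they are conjugate. We give a short, self-contained proof, based on a formula for the barycentric extension that holds up to a bounded error. We then revisit Luo's two applications. The formula for limiting length spectra follows quickly. The classification of hyperbolic components with bounded escape fails as stated, and we give an explicit counterexample of degree $6$.

## 1. Introduction

Let $f_n\to\infty$ in the space $\mathrm{Rat}_d(\mathbb C)$ of rational maps of degree $d$, and fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Luo [Luo21, Luo22] attaches to this sequence two dynamical systems on $\mathbb R$-trees. The first is geometric (see §2 and §4):

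1. Extend $f_n$ barycentrically to $\mathcal Ef_n:\mathbb H^3\to\mathbb H^3$.
2. Divide the metric by $r_n=r(f_n)$, where
$$r(f)=\max\{\operatorname{dist}(\mathbf 0,x):\mathcal Ef(x)=\mathbf 0\},$$
and pass to the limit $F([x_n])=[\mathcal Ef_n(x_n)]$ on the asymptotic cone ${}^r\mathbb H^3$.

The second is algebraic (see §3):

1. Regard $(f_n)$ as a single rational map $\mathbf f$ over the Robinson field ${}^\rho\mathbb C$, where $\rho_n=e^{-r_n}$.
2. Let $B$ be the action of $\mathbf f$ on the Berkovich hyperbolic space $\mathbb H_{Berk}({}^\rho\mathbb C)$.

We give a new proof of the main theorem of [Luo22], Theorem 1.1 there, in the precise form of Theorem 7.3 there.

**Theorem 1.1 (Luo).** *For every positive sequence $r_n\to\infty$ there is a canonical isometric bijection*
$$\Phi:\mathbb H_{Berk}({}^\rho\mathbb C)\longrightarrow{}^r\mathbb H^3$$
*such that, whenever $(f_n)$ represents a map $\mathbf f\in\mathrm{Rat}_d({}^\rho\mathbb C)$ with $d\ge1$, the map $F$ is well defined and*
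$$\Phi\circ B=F\circ\Phi .$$
*Moreover, if $f_n\to\infty$ in $\mathrm{Rat}_d(\mathbb C)$, then $r(f_n)\to\infty$, and for $r_n=r(f_n)$ the sequence does represent a map of degree exactly $d$.*

**Remark.** The proof occupies §§2–4. It rests on two statements about a single complex map $f=P/Q$. For $x=(a,h)$ in the upper half-space, let $\|P\|_x$ be the largest modulus of a coefficient of $P(a+hz)$. We show that
$$\|z-c\|_{\mathcal Ef(x)}\asymp\frac{\|P-cQ\|_x}{\|Q\|_x}\quad(c\in\mathbb C),\qquad e^{r(f)}\asymp\operatorname{Lip}(f),$$
where $\operatorname{Lip}(f)$ is the spherical Lipschitz constant. Throughout, $\asymp$ means that the ratio lies between positive constants depending only on $d$.

With equality in place of $\asymp$, the first relation is the definition of the Berkovich action, and the constants disappear on taking $r_n$-th roots. The second relation keeps zeros and poles apart, so the degree does not drop.

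### Translation lengths

Let $x^0=[\mathbf 0]$ be the base point of the cone. The translation length of an end $\alpha$ is
$$L(\alpha,F)=\lim_{x\to\alpha}\big(\operatorname{dist}(x,x^0)-\operatorname{dist}(F(x),x^0)\big).$$
Every sequence in $\hat{\mathbb C}$ determines an end. In §5 we deduce the following, which contains [Luo22, Theorem 1.2].

**Theorem 1.2 (Luo).** *Suppose $(f_n)$ represents $\mathbf f\in\mathrm{Rat}_d({}^\rho\mathbb C)$, with $d\geq2$. Let $z_{1,n},\dots,z_{q,n}$ be a cycle of $f_n$ with multiplier $\lambda_n$, and let $\alpha_1,\dots,\alpha_q$ be the corresponding ends. Then*
$$\sum_{i=1}^qL(\alpha_i,F)=\lim_\omega\frac{\log|\lambda_n|}{r_n}.$$
*Every cycle of ends of $F$ arises in this way.*

### Degeneracy with bounded multipliers

A hyperbolic component of the moduli space $\mathcal M_d$ *admits bounded escape* if it contains a degenerating sequence along which the multipliers of each fixed period stay bounded. A Julia set is *nested* if it is disconnected and all its components separate one fixed pair of points.

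As an application of the two theorems above, [Luo22, Theorem 1.5] asserts that a component admits bounded escape if and only if its Julia sets are nested. We do not reprove this, because the "only if" direction is false.

**Theorem 1.3.** *Let $p(z)=(3z-z^3)/2$ and*
$$f_t(z)=t+\frac{p(z)}{1+t^2p(z)^2}.$$
*There are constants $t_0,C>0$ such that the classes $[f_t]$, $0<t<t_0$, lie in one hyperbolic component of $\mathcal M_6$, and:*

1. *the Julia set of $f_t$ is connected;*
2. *$[f_t]\to\infty$ in $\mathcal M_6$ as $t\to0$;*
3. *every cycle of $f_t$ of period $q$ has multiplier of modulus at most $C^q$.*

The proof, in §6, is independent of the rest of the paper. The example has no bearing on the "if" direction, and we do not offer a corrected classification.

### Comparison with earlier proofs

We know of two earlier proofs of Theorem 1.1: Luo's, and that of Favre and Gong [FG24, §6]. They involve three ingredients that are not needed here.

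1. *Existence of $F$.* Both use the uniform Lipschitz bound for $\mathcal Ef$ [Luo21, Theorem 1.1], which is proved by extremal length and the isoperimetric inequality. Here the existence of $F$ is a by-product of the conjugacy.
2. *The conjugacy.* Luo analyses reductions at the Gauss point. Favre and Gong use convergence of measures on a hybrid space. Here the conjugacy is the single computation (4.2).
3. *The degree.* Luo uses the theorem that $F$ is a branched covering of degree $d$ [Luo21, Theorem 1.2]. Favre and Gong rescale by the resultant, and use the covering property to compare their scale with $r(f_n)$. Here one rescaling argument suffices (Proposition 2.2).

Beyond classical analysis and topology, we use only the definition of the barycentric extension and the textbook description of the Berkovich line.

### Notes and references

The two constructions and the map $\Phi$ are Luo's. The compactness used in Proposition 2.1 also underlies Luo's criterion for $\mathcal Ef_n(\mathbf 0)$ to stay bounded [Luo21, §5], which builds on [DeM05]. The rescaling in Proposition 2.2 is the method of Zalcman [Zal75]. That proposition is an Archimedean counterpart of the relation between the Lipschitz constant and the Gauss preimage radius studied by Rumely and Winburn [RW15]. Lemma 3.1 is known (see [LR75] and [Luo22, §6]).

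The family in Theorem 1.3 is a singular perturbation in the style of McMullen [McM88]. It was suggested by the folding maps of Cui, Peng and Tan [CPT16], whose Julia sets are connected and yet contain uncountably many disjoint Jordan curves.

## 2. Barycentric extensions for rational maps

Write $\mathbb H^3=\mathbb C\times\mathbb R_{>0}$ and $\mathbf 0=(0,1)$. For $x=(a,h)$ put $M_x(z)=a+hz$, so that $M_x(\mathbf 0)=x$. Let $\iota:\hat{\mathbb C}\to S^2\subset\mathbb R^3$ be the stereographic identification, and let $\mu$ be the spherical probability measure.

For a non-constant rational map $f$, the point $\mathcal Ef(x)$ is defined as the unique $y\in\mathbb H^3$ with
$$\int\iota\circ M_y^{-1}\circ f\circ M_x\,d\mu=0\tag{2.1}$$
(see [DE86, Pet11]).

### The position of the barycenter

Let $\|P\|$ be the largest modulus of a coefficient of the polynomial $P$, so that $\|P\|_x=\|P\circ M_x\|$.

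**Proposition 2.1.** *Let $f=P/Q$ be non-constant, with $\deg P,\deg Q\le d$, and let $\mathcal Ef(x)=(b,k)$. Then for all $c\in\mathbb C$,*
$$\frac{\|P-cQ\|_x}{\|Q\|_x}\asymp\max(|b-c|,k).$$

*Proof.* Let $X$ be the set of pairs $(U,V)$ of polynomials of degree at most $d$ with
$$\max(\|U\|,\|V\|)=1,\qquad\int\iota(U:V)\,d\mu=0 .$$
The point $(U(z):V(z))\in\hat{\mathbb C}$ is defined, and continuous in the pair, except at the finitely many common zeros. So $X$ is closed by dominated convergence, and hence compact.

If $(U,V)\in X$, then $U$ and $V$ are linearly independent, for otherwise the integrand would be a constant unit vector. By compactness,
$$\|\alpha U+\beta V\|\asymp\max(|\alpha|,|\beta|)\qquad\text{for all }(U,V)\in X,\ \alpha,\beta\in\mathbb C.$$

By (2.1), there is $s>0$ such that the pair $U=s(P-bQ)\circ M_x$, $V=skQ\circ M_x$ lies in $X$. Taking $(\alpha,\beta)=(1,(b-c)/k)$ and $(\alpha,\beta)=(0,1)$ gives
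$$s\|P-cQ\|_x\asymp\max(1,|b-c|/k),\qquad sk\|Q\|_x\asymp1 .$$
Divide the first relation by the second. ∎

### The farthest preimage of the origin

Let $\mu_x=(M_x)_*\mu$, and consider the Poisson integral
$$Hf(x)=\int\iota\circ f\,d\mu_x\in\mathbb R^3 .$$
By (2.1), $\mathcal Ef(x)=\mathbf 0$ if and only if $Hf(x)=0$. Since $\mu$ is rotation invariant, $H(f\circ M)=Hf\circ M$ for every Möbius map $M$. In particular, precomposing $f$ with a rotation changes neither $r(f)$ nor
$$\operatorname{Lip}(f)=\max_z\frac{|f'(z)|(1+|z|^2)}{1+|f(z)|^2}.$$

As $x$ tends to a boundary point, $\mu_x$ tends to the Dirac mass at that point. So $Hf$ extends continuously to the closed ball, with boundary values $\iota\circ f$. This has the following consequence.

> $(*)$ *If rational maps $g_n$ converge almost everywhere to a non-constant rational map $g$, then there is $R$ such that, for all large $n$, $Hg_n$ has a zero within distance $R$ of $\mathbf 0$.*

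Indeed, for large $R$, the restriction of $Hg$ to the sphere of radius $R$ is close to $\iota\circ g$. It is therefore a homotopically non-trivial map to $\mathbb R^3-\{0\}$. The densities $d\mu_x/d\mu$ are uniformly bounded for $x$ on this sphere, so $Hg_n\to Hg$ uniformly there. Hence $Hg_n$ is also homotopically non-trivial on the sphere, and must vanish inside it.

Taking $g_n=g=f$ shows that $Hf$ has a zero. Its zero set is compact, since $|Hf|=1$ on the boundary. So $r(f)$ is well defined.

**Proposition 2.2.** *For $f\in\mathrm{Rat}_d(\mathbb C)$ we have $e^{r(f)}\asymp\operatorname{Lip}(f)$.*

*Proof.* We first show that $\log\operatorname{Lip}(f)-r(f)$ is bounded above, which is the only half used later. Suppose instead that $\log\Lambda_n-r(f_n)\to\infty$, where $\Lambda_n=\operatorname{Lip}(f_n)$. After rotations, the maximum defining $\Lambda_n$ is attained at $z=0$. Put $A_n(z)=z/\Lambda_n$ and $g_n=f_n\circ A_n$. Then
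$$\frac{|g_n'|}{1+|g_n|^2}\le1\ \text{ on }\mathbb C,\quad\text{with equality at }0.$$
By Marty's theorem, a subsequence of $g_n$ converges locally uniformly on $\mathbb C$ to a non-constant meromorphic function $g$. Along a further subsequence the normalized coefficients of $g_n$ converge, so $g$ is rational.

By $(*)$, $Hg_n$ vanishes at some $x_n$ with $\operatorname{dist}(\mathbf 0,x_n)\le R$. Then $Hf_n(A_nx_n)=0$, so
$$r(f_n)\ge\operatorname{dist}(\mathbf 0,A_nx_n)\ge\operatorname{dist}(\mathbf 0,A_n\mathbf 0)-R=\log\Lambda_n-R .$$
This is a contradiction.

For the other half, rotate so that $Hf$ vanishes at $x=(0,h)$, with $h=e^{-r(f)}$. The spherical distance from $0$ to $hz$ is at most $2h|z|$. Hence
$$1=|Hf(x)-\iota(f(0))|\le\operatorname{Lip}(f)\int2h|z|\,d\mu=\pi h\operatorname{Lip}(f).\qquad∎$$

## 3. Robinson's field and its Berkovich space

Fix a positive sequence $r_n\to\infty$. The field $K={}^\rho\mathbb C$ is the ring of complex sequences $\mathbf a=(a_n)$ for which
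$$|\mathbf a|:=\lim_\omega|a_n|^{1/r_n}<\infty,$$
modulo those with $|\mathbf a|=0$. Non-zero elements are inverted termwise. The absolute value is non-Archimedean because $2^{1/r_n}\to1$. It takes every value $s>0$, at the sequence $(s^{r_n})$. As usual, terms indexed by a set outside $\omega$ are irrelevant.

**Lemma 3.1.** *The field $K$ is algebraically closed and spherically complete. In particular, it is complete.*

*Proof.* Represent a monic polynomial over $K$ by monic complex polynomials, and factor these. Each complex root is bounded by $1$ plus the largest modulus of a coefficient. So the sequences of roots define elements of $K$, and the factorization passes to $K$.

Now let $\{|z-\mathbf a^j|\le s_j\}$, $j\ge1$, be a decreasing sequence of disks. Let $j(n)$ be the largest $j\le n$ such that
$$|a_n^j-a_n^i|^{1/r_n}\le s_i+1/j\quad\text{for all }i\le j.$$
Each fixed $j$ qualifies $\omega$-almost surely, so $\lim_\omega j(n)=\infty$. Hence $(a_n^{j(n)})$ defines a point of every disk. ∎

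We recall the following from [BR10, Chapters 1–2]. The space $\mathbb H_{Berk}(K)$ consists of the multiplicative norms $[\,\cdot\,]_\xi$ on $K[z]$ that extend $|\cdot|$. Since $K$ is algebraically closed, such a norm is determined by its values on the polynomials $z-\mathbf c$.

By Berkovich's classification and Lemma 3.1, each $\xi$ is the supremum norm $\zeta(\mathbf a,s)$ of a disk $\{|z-\mathbf a|\le s\}$ with $s>0$. If $s=|\mathbf h|$, then
$$[\mathbf P]_{\zeta(\mathbf a,s)}=\|\mathbf P(\mathbf a+\mathbf hz)\|,\qquad\text{so}\qquad[z-\mathbf c]_{\zeta(\mathbf a,s)}=\max(|\mathbf a-\mathbf c|,s).\tag{3.1}$$
The metric is
$$\operatorname{dist}\big(\zeta(\mathbf a,s),\zeta(\mathbf a',s')\big)=\log\frac{\max(|\mathbf a-\mathbf a'|,s,s')^2}{ss'}.\tag{3.2}$$
Each norm extends multiplicatively to $K(z)$, and a non-constant $\mathbf f\in K(z)$ acts by
$$[\varphi]_{B(\xi)}=[\varphi\circ\mathbf f]_\xi .$$

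We say that $(f_n)$ *represents* $\mathbf f\in\mathrm{Rat}_d(K)$ if one can write $f_n=P_n/Q_n$ and $\mathbf f=\mathbf P/\mathbf Q$, with all four polynomials of degree at most $d$, so that the coefficients of $P_n,Q_n$ represent those of $\mathbf P,\mathbf Q$. The resultant then shows that $f_n$ has degree $d$ $\omega$-almost surely.

## 4. Equivalence of the two constructions

The cone ${}^r\mathbb H^3$ consists of the sequences $(x_n)$ in $\mathbb H^3$ with $\lim_\omega\operatorname{dist}(\mathbf 0,x_n)/r_n<\infty$. The distance between two sequences is $\lim_\omega\operatorname{dist}(x_n,x_n')/r_n$, and sequences at distance zero are identified.

### The isometry

**Proposition 4.1.** *A sequence $x_n=(a_n,h_n)$ defines a point of ${}^r\mathbb H^3$ if and only if $(a_n)$ and $(h_n)$ define elements $\mathbf a\in K$ and $\mathbf h\in K^\times$. The rule*
$$\Phi\big(\zeta(\mathbf a,|\mathbf h|)\big)=[x_n]$$
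*is a well-defined isometric bijection.*

*Proof.* For $x=(a,h)$ and $x'=(a',h')$ we have $2\cosh\operatorname{dist}(x,x')=(|a-a'|^2+h^2+h'^2)/hh'$. Therefore
$$e^{\operatorname{dist}(x,x')}\asymp\frac{\max(|a-a'|,h,h')^2}{hh'}.\tag{4.1}$$
For $x'=\mathbf 0$, the right side lies between $m$ and $m^3$, where $m=\max(|a|,h,1/h)$. This gives the first assertion.

Every point of either space thus comes from such a sequence. Taking $r_n$-th roots in (4.1) shows that the distance in the cone is given by (3.2). In particular, two sequences give the same point of one space exactly when they give the same point of the other. ∎

### The conjugacy

**Proposition 4.2.** *If $(f_n)$ represents $\mathbf f\in\mathrm{Rat}_d(K)$, with $d\ge1$, then $F$ is well defined and $\Phi\circ B=F\circ\Phi$.*

*Proof.* Let $x_n=(a_n,h_n)$ be any sequence representing a point $\Phi(\xi)$, and write $\mathcal Ef_n(x_n)=(b_n,k_n)$. For $\mathbf c\in K$, the coefficients of $(P_n-c_nQ_n)(a_n+h_nz)$ represent those of $(\mathbf P-\mathbf c\mathbf Q)(\mathbf a+\mathbf hz)$, and likewise for $Q_n$. So (3.1) and Proposition 2.1 give
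$$[z-\mathbf c]_{B(\xi)}=\frac{[\mathbf P-\mathbf c\mathbf Q]_\xi}{[\mathbf Q]_\xi}=\lim_\omega\left(\frac{\|P_n-c_nQ_n\|_{x_n}}{\|Q_n\|_{x_n}}\right)^{1/r_n}=\lim_\omega\max(|b_n-c_n|,k_n)^{1/r_n}.\tag{4.2}$$
The left side is finite and non-zero. Taking $c_n=0$ shows that $(b_n)$ and $(k_n)$ define elements $\mathbf b,\mathbf k\in K$. Taking $c_n=b_n$ then shows that $\mathbf k\neq0$.

Now (4.2) says that $B(\xi)$ and $\zeta(\mathbf b,|\mathbf k|)$ agree on every $z-\mathbf c$, so they are equal. By Proposition 4.1, the sequence $\mathcal Ef_n(x_n)$ represents $\Phi(B(\xi))$, whichever representative $(x_n)$ was chosen. ∎

### The degree

**Proposition 4.3.** *If $f_n\in\mathrm{Rat}_d(\mathbb C)$ and $r(f_n)=O(r_n)$, then $(f_n)$ represents a map in $\mathrm{Rat}_d(K)$.*

*Proof.* Represent points of $\hat{\mathbb C}$ by unit vectors in $\mathbb C^2$, and write $u\wedge v$ for the determinant. If two points are at spherical distance $\sigma$, then $|u\wedge v|=\sin(\sigma/2)\ge\sigma/\pi$.

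Let $u_{i,n}$ and $v_{i,n}$, $1\le i\le d$, represent the zeros and the poles of $f_n$, with multiplicity. Let $w_n$ represent a solution of $f_n=1$. With $Z=(z,1)$,
$$f_n(z)=\prod_{i=1}^d\frac{(Z\wedge u_{i,n})(w_n\wedge v_{i,n})}{(Z\wedge v_{i,n})(w_n\wedge u_{i,n})}.$$
The values $0,\infty,1$ are at mutual distance at least $\pi/2$. So each of $u_{i,n}\wedge v_{j,n}$, $w_n\wedge u_{i,n}$ and $w_n\wedge v_{i,n}$ has modulus at least $1/(2\operatorname{Lip}(f_n))$. By Proposition 2.2, this is at least $e^{-O(r_n)}$.

The unit vectors therefore define vectors in $K^2$ for which all these determinants are non-zero. Read over $K$, the displayed formula is a quotient of two non-zero binary forms of degree $d$ without a common zero. ∎

*Proof of Theorem 1.1.* Propositions 4.1 and 4.2 give the isometry and the conjugacy. The map $\Phi$ is canonical: it sends the Gauss point $\zeta(0,1)$ to $x^0$, it is $\mathrm{PGL}_2(K)$-equivariant by the case $d=1$, and these two properties determine it.

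Suppose $f_n\to\infty$ in $\mathrm{Rat}_d(\mathbb C)$. Then $\operatorname{Lip}(f_n)\to\infty$, since otherwise a subsequence would converge uniformly to a rational map of degree $d$. So $r(f_n)\to\infty$ by Proposition 2.2, and Proposition 4.3 applies with $r_n=r(f_n)$. ∎

## 5. Length spectra and periodic ends

We identify $F$ with $B$ by Theorem 1.1. The ends of the tree are then the points of $\mathbb P^1(K)$. A sequence $z_n\in\hat{\mathbb C}$ represents such a point $\alpha$. Since $\mathbf f$ has degree $d$, the sequence $f_n(z_n)$ represents $\mathbf f(\alpha)$.

*Proof of Theorem 1.2.* Fix $q$. After conjugating all $f_n$ by one rotation, we may assume that $\infty$ is not among the finitely many fixed points of $\mathbf f^q$.

Let $\alpha\in K$ be one of these fixed points, and let $\mathbf c(z-\alpha)^m$ be the first non-constant term of the Taylor series of $\mathbf f$ at $\alpha$. For small $s$,
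$$B(\zeta(\alpha,s))=\zeta(\mathbf f(\alpha),|\mathbf c|s^m),\qquad\operatorname{dist}(\zeta(\alpha,s),\zeta(0,1))=2\log^+|\alpha|-\log s .$$
Hence
$$L(\alpha,F)=\log|\mathbf f'(\alpha)|+2\log^+|\alpha|-2\log^+|\mathbf f(\alpha)|,$$
where both sides are $-\infty$ if $m>1$. On summing over the cycle, the last two terms cancel. Since $f_n'(z_{i,n})$ represents $\mathbf f'(\alpha_i)$, what remains is $\lim_\omega\log|\lambda_n|/r_n$.

Finally, the fixed points of $\mathbf f^q$ are the roots of a monic polynomial, which is represented by the corresponding polynomials for $f_n^q$. As in Lemma 3.1, each root is represented by fixed points of $f_n^q$. ∎

**Remark.** In [Luo22, Theorem 1.2], the classes $[f_n]$ degenerate in one hyperbolic component, $r_n$ is the infimum of $r$ over $[f_n]$, and $r(f_n)\le r_n+1$. So Proposition 4.3 applies. By Theorem 1.2, a cycle of ends of positive translation length comes from repelling cycles, which lie in the Julia sets. The topological model of the Julia sets has finitely many cycles of each period, so these cycles carry the same marking $\omega$-almost surely. This is the marked form of the statement.

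## 6. Bounded escape with connected Julia sets

We now prove Theorem 1.3. Throughout, $t>0$ is small, and we write
$$f_t=g_t\circ p,\qquad g_t(u)=t+\frac{u}{1+t^2u^2}.$$
The polynomial $p$ has critical values $-1,1,\infty$. The quadratic map $g_t$ has critical points $\pm1/t$ and critical values $v_\pm=t\pm\frac1{2t}$. So $f_t$ has degree $6$, and its critical values are the images under $g_t$ of $-1,1,\infty,\pm1/t$.

As $t\to0$, we have $f_t\to p$ locally uniformly on $\mathbb C$. Hence $f_t$ has real fixed points $z_-,z_0,z_+$ tending to $-1,0,1$, with multipliers tending to $0,\frac32,0$. Let $A_\pm$ be the basin of $z_\pm$.

### The hyperbolic component

**Lemma 6.1.** *For all small $t>0$,*
$$g_t(1),\ g_t(\infty),\ g_t(-1/t)\in A_+\qquad\text{and}\qquad g_t(-1),\ g_t(1/t)\in A_- .$$
*In particular, $f_t$ is hyperbolic, with Fatou set $A_+\cup A_-$.*

*Proof.* We have $x<p(x)<1$ on $(0,1)$, and $p$ is odd. So the compact interval $\pm[\frac14,1]$ is attracted to $\pm1$ under $p$, and a fixed neighborhood of it lies in $A_\pm$ for small $t$. This gives $g_t(\pm1)\in A_\pm$.

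On $[-\frac14,\frac14]$ the map $f_t$ is real and satisfies $f_t'>1$ and $|f_t|<\frac12$. Since $f_t(0)=t>0$ and $f_t(-3t)=-\frac72t+o(t)<-3t$, we have $z_0\in(-3t,0)$. Every other point of the interval moves monotonically away from $z_0$ until it lands in $\pm[\frac14,\frac12]$. Hence
$$[0,\tfrac14]\subset A_+,\qquad[-\tfrac14,-3t]\subset A_- .$$
In particular, $g_t(\infty)=t\in A_+$. Finally, $p(v_\pm)=\mp(1+o(1))/(16t^3)$, so
$$f_t(v_+)=-15t+o(t)\in A_-,\qquad f_t(v_-)=17t+o(t)\in A_+ .\qquad∎$$

Thus $t\mapsto f_t$ is a continuous path of hyperbolic maps, and it stays in one hyperbolic component.

### Connectivity

**Lemma 6.2.** *The Julia set of $f_t$ is connected.*

*Proof.* By a disk we mean a domain conformally equivalent to the unit disk. If a disk contains at most one critical value of a rational map, then every component of its preimage is a disk.

Choose small round disks $\Delta_\pm$ centered at $z_\pm$ with $f_t(\Delta_\pm)\subset\Delta_\pm$. The sets $\Omega_m=f_t^{-m}(\Delta_+\cup\Delta_-)$ are invariant under complex conjugation, and they increase to the Fatou set. We show by induction that every component $W$ of $\Omega_m$ is a disk.

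Such a $W$ lies in one basin, so by Lemma 6.1 it contains at most one of $v_\pm$. Hence each component $W'$ of $g_t^{-1}(W)$ is a disk.

Suppose $W'$ contains two critical values of $p$. By Lemma 6.1, they are $1$ and $\infty$, and $W\subset A_+$. As a component of $g_t^{-1}(\Omega_m)$ containing a real point, $W'$ is invariant under conjugation. The fixed set of an anticonformal involution of a disk is a geodesic. So $W'\cap(\mathbb R\cup\{\infty\})$ is an arc containing $1$ and $\infty$, and it must contain $1/t$ or $-1$. But $g_t$ sends both of these points into $A_-$, a contradiction.

So $W'$ contains at most one critical value of $p$, and the components of $p^{-1}(W')$ are disks. This completes the induction. Every Fatou component is an increasing union of disks, hence simply connected. Therefore the Julia set is connected. ∎

### Degeneration

**Lemma 6.3.** *As $t\to0$, we have $[f_t]\to\infty$ in $\mathcal M_6$.*

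*Proof.* Otherwise there are $t_n\to0$ and Möbius maps $N_n$ such that $N_n\circ f_{t_n}\circ N_n^{-1}$ converges to some $h\in\mathrm{Rat}_6(\mathbb C)$. Pass to a subsequence along which $N_n(z_-)$, $N_n(z_0)$ and $N_n(z_+)$ converge.

The limits are fixed points of $h$ with multipliers $0,\frac32,0$. They are therefore simple fixed points, and so distinct by Hurwitz's theorem. Hence $N_n$ converges to a Möbius map, and $f_{t_n}$ converges in $\mathrm{Rat}_6(\mathbb C)$. This is impossible, since its limit $p$ has degree $3$. ∎

### Bounded multipliers

For $S\ge1$, consider the conformal metric with density
$$\kappa_S(z)=\frac1{(1+|z|)(1+|z|/S)} .$$
It is invariant under $z\mapsto S/z$, so it is continuous and positive on all of $\hat{\mathbb C}$. Put $R=t^{-2/3}$.

**Lemma 6.4.** *The derivative of $f_t$, measured in the metric $\kappa_R$, is bounded by a constant $C$ independent of $t$.*

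*Proof.* We bound $p$ as a map from $\kappa_R$ to $\kappa_{R^3}$, and $g_t$ as a map from $\kappa_{R^3}$ to $\kappa_R$. By continuity, we may ignore poles and the point $\infty$.

Since $|p(z)|\asymp|z|^3$ for $|z|\ge2$, we have on all of $\mathbb C$
$$1+|p(z)|\asymp(1+|z|)^3,\qquad1+|p(z)|/R^3\asymp(1+|z|/R)^3 .$$
Also $|p'(z)|\le\frac32(1+|z|)^2$. So $|p'(z)|\,\kappa_{R^3}(p(z))/\kappa_R(z)$ is bounded by an absolute constant.

Both $g_t$ and the metric $\kappa_{R^3}$ are invariant under $u\mapsto t^{-2}/u$. So it suffices to consider $|u|\le1/t$. Put $D=|1+t^2u^2|$. Then $|g_t'(u)|\le2/D^2$ and $|g_t(u)-t|=|u|/D$. Translation by $t$ changes $\kappa_R$ by a factor of at most $4$. Hence
$$\frac{|g_t'(u)|\,\kappa_R(g_t(u))}{\kappa_{R^3}(u)}\le\frac{8(1+|u|)(1+t^2|u|)}{(D+|u|)(D+|u|/R)} .$$
Now $D\ge1-t|u|$ and $1/R\ge t$. For $t\le\frac12$ this gives $D+|u|/R\ge1$ and $D+|u|\ge\frac12(1+|u|)$. As $1+t^2|u|\le2$, the right side is at most $32$. ∎

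*Proof of Theorem 1.3.* By Lemma 6.1, the family lies in one hyperbolic component. Lemmas 6.2 and 6.3 give (1) and (2). The modulus of a multiplier can be computed in any conformal metric, so Lemma 6.4 and the chain rule give (3). ∎

**Remark.** The argument of [Luo22, §11.2] finds an invariant Cantor set in a segment of the limiting tree, and infers that the complex Julia set is disconnected. A gap in this Cantor set does correspond to annuli of large modulus, but the Julia set may cross them. For $f_t$, the central gap corresponds to $t^{-2/9}\ll|z|\ll t^{-4/9}$. The critical values produced in this annulus are $v_\pm$, and they lie in different basins.
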